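\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\lind}{ld}
\DeclareMathOperator{\glind}{gl\,ld}
\DeclareMathOperator{\gldim}{gl\,dim}
\DeclareMathOperator{\linp}{lin}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\str}{str}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
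\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{On the global linearity defect of local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The global linearity defect of a noetherian local ring $R$ is the supremum of the linearity defects of its finitely generated modules. Herzog and Iyengar proved in 2005 that it is finite if $R$ is Koszul and Golod. We prove the converse, and show that the only possible finite value is $\dim R$. The converse is deduced from a result about arbitrary local rings: the modules $\Ext_R(M,k)$ are generated over the Yoneda algebra in degrees bounded independently of $M$ if and only if the homotopy Lie algebra of $R$ is virtually free. We also show that over a Koszul ring that is not Golod, every non-negative integer occurs as a linearity defect, and no fixed number of Betti numbers of a module determines the remaining ones.
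\end{abstract}

\maketitle

\section{Introduction}
\label{sect_intro}
Throughout, $(R,\mm)$ is a commutative noetherian local ring and $k=R/\mm$. Minimal free resolutions over $R$ are usually infinite. A recurring problem is to decide when they all settle into a simple pattern after a number of steps that depends only on $R$. The model result is the theorem of Auslander, Buchsbaum and Serre: the global dimension of $R$ is finite if and only if $R$ is regular, and then it equals $\dim R$. Over a hypersurface, resolutions become periodic after at most $\dim R+1$ steps \cite{Eis}. Over a Golod ring, the Betti numbers of all modules obey one linear recurrence from a fixed index on \cite{Les}. We refer to \cite{Avr} for a survey.

This paper settles the case in which the pattern is linearity. Building on \cite{EFS}, Herzog and Iyengar \cite{HIy} defined the linearity defect $\lind_R M$ of a finitely generated module $M$ as the last homological degree in which the linear part of its minimal resolution has homology (see Section \ref{sect_ld}). The counterpart of the global dimension is the \emph{global linearity defect}
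\[
\glind R=\sup\{\lind_R M: M \text{ is a finitely generated $R$-module}\}.
\]
Its finiteness has strong consequences. For example, Nguyen and Vu \cite{NV} proved that if $\glind R<\infty$, then $\lind_R(I^nM)$ and $\lind_R(M/I^nM)$ are eventually constant in $n$, for every proper ideal $I$ and every finitely generated module $M$.

It has not been known which rings satisfy this hypothesis. Rings that are both Koszul and Golod do, by \cite[Corollary 6.2]{HIy}. The results in the other direction that we are aware of concern special classes, such as Gorenstein rings \cite[Section 6]{HIy} and the bad Koszul algebras of Roos \cite{Roos}. As for the value, Conca, Iyengar, Nguyen and R\"omer \cite[Section 6]{CINR} showed that $\glind R=\dim R$ for Cohen--Macaulay graded algebras of regularity one, and that $\glind R\ge \dim R$ for algebras with monomial relations. Our main result determines $\glind R$ for every local ring. In its statement, $\reg$ is the Castelnuovo--Mumford regularity over a polynomial ring.

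\begin{thm}
\label{thm_main}
For a noetherian local ring $(R,\mm)$, the following statements are equivalent:
\begin{enumerate}[\quad\rm(i)]
\item $\glind R<\infty$;
\item $R$ is Koszul and Golod;
\item $\reg(\gr_\mm R)\le 1$.
\end{enumerate}
When they hold, $\glind R=\dim R$.
\end{thm}

Since $R$ is regular exactly when $\reg(\gr_\mm R)=0$, this is a close analog of the theorem of Auslander, Buchsbaum and Serre. The equivalence of (ii) and (iii) is known. Thus Theorem \ref{thm_main} has two parts: the first is the implication (i)$\Rightarrow$(ii), and the second is the formula for $\glind R$.

The first part comes from a more general result, in which linearity plays no role. The Yoneda algebra $\Ext_R(k,k)$ is the enveloping algebra of a graded Lie algebra $\pi^*(R)$, the homotopy Lie algebra of $R$. By work of Avramov and L\"ofwall, $R$ is Golod if and only if $\pi^{\ge 2}(R)$ is free. We call a graded Lie algebra \emph{virtually free} if it has a free graded subalgebra of finite codimension that contains all elements of even degree.

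\begin{thm}
\label{thm_Ext}
For a noetherian local ring $R$, the following statements are equivalent:
\begin{enumerate}[\quad\rm(i)]
\item There is an integer $d$ such that, for every finitely generated $R$-module $M$, the $\Ext_R(k,k)$-module $\Ext_R(M,k)$ is generated in degrees at most $d$;
\item $\pi^*(R)$ is virtually free.
\end{enumerate}
When they hold, there are positive integers $a_1,\ldots,a_r$ and $j_0$ such that the Betti numbers of every finitely generated module $M$ satisfy $\beta_j(M)=\sum_{i=1}^r\beta_{j-a_i}(M)$ for all $j\ge j_0$.
\end{thm}

Over a Koszul ring the same method gives more. The failure of a uniform bound is always witnessed by modules of \emph{finite} linearity defect, and it can be seen in the Betti numbers alone.

\begin{thm}
\label{thm_Koszul}
For a Koszul local ring $R$, the following statements are equivalent:
\begin{enumerate}[\quad\rm(i)]
\item $R$ is Golod;
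\item Some non-negative integer is not the linearity defect of any finitely generated $R$-module;
\item There is an integer $n$ such that any two finitely generated $R$-modules with the same first $n$ Betti numbers have the same Poincar\'e series;
\item The Poincar\'e series of the finitely generated $R$-modules span a finite dimensional $\Q$-vector space.
\end{enumerate}
\end{thm}

The difficulty is to produce modules whose resolutions change behavior arbitrarily late. Over an artinian Gorenstein ring one can use cosyzygies of $k$, but in general a resolution cannot be continued to the right. We use instead the coproduct of $E=\Ext_R(k,k)$. Tensoring an $E$-module with $E/E^{\ge n}$ moves all its relations into high degrees, keeps its initial degree, and preserves the vanishing of $\Ext^1_E(-,E)$. Dualizing then gives matrices over $E$ with late syzygies, and these matrices can be realized by $R$-modules.

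Several ingredients have precedents. Dual presentations are used as in the work of Bass \cite{Bass} on finitistic dimension and of Auslander and Bridger \cite{AB}. Degree bounds for syzygies over noncommutative graded algebras were studied by Piontkovski \cite{Pi}. The link between resolutions over $R$ and finiteness properties of $E$-modules is central in \cite{HIy}, \cite{Lev}, \cite{Roos} and \cite{Se}. The statement of Theorem \ref{thm_Ext} was suggested by the characterization of virtually free groups due to Muller and Schupp \cite{MS}.

Unexplained facts from commutative algebra can be found in \cite{Avr} and \cite{BH}.

\section{Linearity defect and the Yoneda algebra}
\label{sect_ld}
We write $A=\gr_\mm R$ and $e=\dim_k A_1$. If $S$ is the symmetric algebra of $A_1$, then $\reg A=\max\{j-i:\Tor^S_i(A,k)_j\neq 0\}$.

\subsection{Linear parts}
A complex $F$ of finitely generated free $R$-modules is \emph{minimal} if $\partial F\subseteq \mm F$. It is then filtered by the subcomplexes $\Fc^qF$ with $(\Fc^qF)_i=\mm^{q-i}F_i$, where $\mm^j=R$ for $j\le 0$. Its \emph{linear part} is
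\[
\linp^R F=\bigoplus_q \Fc^qF/\Fc^{q+1}F.
\]
This is a complex of graded free $A$-modules with $i$-th term $A\otimes_k F_i/\mm F_i$. If $F$ is the minimal free resolution of a module $M\neq 0$, then
\[
\lind_R M=\sup\{i: H_i(\linp^R F)\neq 0\},
\]
and one sets $\lind_R 0=0$. The first syzygy $\Omega M$ of $M$ satisfies
\begin{equation}
\label{eq_syzygy}
\lind_R \Omega M=\max\{\lind_R M-1,0\}.
\end{equation}

The ring $R$ is \emph{Koszul} if $\lind_R k=0$, or equivalently if $A$ is a Koszul algebra. In that case the Poincar\'e series $P^R_k(t)$ is the rational function $1/H_A(-t)$, where $H_A$ is the Hilbert series of $A$. By \cite[Proposition 5.8]{HIy}, $R$ is Koszul and Golod if and only if $\reg A\le 1$.

\begin{lem}
\label{lem_filtration}
Let $F$ be a minimal complex. If $\Fc^qF/\Fc^{q+1}F$ is exact for all $q\ge p$, then $\Fc^pF$ is exact.
\end{lem}
\begin{proof}
The inclusions $\Fc^qF\subseteq \Fc^pF$ are quasi-isomorphisms for $q\ge p$. Hence every cycle of $(\Fc^pF)_i$ lies in $\partial(\Fc^pF)_{i+1}+\mm^nF_i$ for all $n$. By Krull's intersection theorem, it lies in $\partial(\Fc^pF)_{i+1}$.
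\end{proof}

\subsection{The Yoneda algebra}
\label{subsect_Yoneda}
Graded Lie algebras are understood as in \cite[Section 10.1]{Avr}. They are concentrated in positive degrees and have finite dimensional components. Modules over an enveloping algebra $U(L)$ are graded, and the usual sign rule applies.

If $L'\subseteq L$ is a graded subalgebra, then $U(L)$ is free over $U(L')$ on either side, by the Poincar\'e--Birkhoff--Witt theorem. The rank is finite if $L/L'$ is finite dimensional and concentrated in odd degrees. The global dimension of $U(L)$ is the projective dimension of $k$. It is at most $1$ if and only if $U(L)$ is a tensor algebra, if and only if $L$ is free.

Set $E=\Ext_R(k,k)$ and $\pi=\pi^*(R)$, so that $E=U(\pi)$ by \cite[Theorem 10.2.1]{Avr}. The ring $R$ is Golod if and only if $\pi^{\ge 2}$ is free; see \cite{AvrG} and \cite{Lof}. For a module or complex $X$ over $R$, composition makes
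\[
\Ec(X)=\bigoplus_j\Ext^j_R(X,k)
\]
a graded left $E$-module. The next lemma is well known; compare \cite[Section 5]{Se}.

\begin{lem}
\label{lem_generation}
If $\lind_R M\le d$, then $\Ec(M)$ is generated in degrees at most $d$.
\end{lem}
\begin{proof}
Let $F$ be the minimal free resolution of $M$ and let $i>d$. As $H_i(\linp^RF)=0$, the map $F_i/\mm F_i\to \mm F_{i-1}/\mm^2F_{i-1}$ is injective. This is the connecting map $\Tor_i^R(M,k)\to \Tor^R_{i-1}(M,\mm/\mm^2)$ of the sequence $0\to \mm/\mm^2\to R/\mm^2\to k\to 0$. By Matlis duality, the connecting map $\Ext_R^{i-1}(M,k^e)\to \Ext_R^i(M,k)$ of the dual sequence is surjective. Therefore $\Ec^i(M)=E^1\cdot \Ec^{i-1}(M)$.
\end{proof}

Now let $F$ be the minimal free resolution of $k$, and set
\[
\overline F=F/\mm F,\qquad G=\linp^RF=A\otimes_k\overline F.
\]
By \cite[Theorem 6.3.5 and Section 10.2]{Avr}, $F$ is a graded commutative DG algebra extending the Koszul complex of $R$. Moreover $E=H(\Hom_R(F,F))$, and the elements of $\pi$ are represented by derivations of $F$. This has the following consequences.
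\begin{enumerate}[\quad\rm(G1)]
\item $G$ is a DG algebra with $G_0=A$ and $H_0(G)=k$, as noted in \cite{AM}. The subalgebra $A\otimes_k\bigwedge\overline F_1$ is the Koszul complex of $A$.
\item A null-homotopic endomorphism of $F$ vanishes modulo $\mm$. Hence $E$ acts on $\overline F$, and on $G$ through its second factor. This action commutes with the differential up to the usual sign, and $\pi$ acts by derivations.
\item The action followed by the projection $\overline F\to \overline F_0=k$ is a perfect pairing. So $\overline F$ is the graded $k$-dual of $E$. In particular, it is an injective graded $E$-module with socle $\overline F_0$, and it is a union of finite dimensional submodules.
\end{enumerate}
Putting $G^s=A_s\otimes_k\overline F$, we may therefore also read $G$ as a complex
\begin{equation}
\label{eq_G}
0\longrightarrow G^0\longrightarrow G^1\longrightarrow G^2\longrightarrow\cdots
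\end{equation}
of injective graded $E$-modules. Its maps become $E$-linear of degree zero after $G^s$ is suspended $s$ times, and we suppress these suspensions. Signs are always governed by the homological degree.

The following description of Koszul homology is also known; see \cite{FL} for graded algebras.

\begin{lem}
\label{lem_gldim}
Assume that $R$ is Koszul. Then the minimal free resolution of $k$ over $U(\pi^{\ge2})$ consists of finitely generated modules and has length $\reg A$.
\end{lem}
\begin{proof}
The complex \eqref{eq_G} is an injective resolution of $k$ over $E$, hence also over $U(\pi^{\ge 2})$. The elements of $\overline F$ killed by $\pi^{\ge2}$ form the dual of $E/E\pi^{\ge 2}$, which has dimension $2^e$. They include $\bigwedge \overline F_1$, because $\pi^{\ge2}$ acts by derivations that kill $\overline F_1$. So the two spaces are equal, and $\Hom_{U(\pi^{\ge2})}(k,G)$ is the Koszul complex of $A$. Thus
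\[
\Ext^s_{U(\pi^{\ge2})}(k,k)\cong\bigoplus_i\Tor^S_i(A,k)_{i+s}\quad\text{for all } s,
\]
and the assertion follows.
\end{proof}

\section{Uniform generation of Ext modules}
\label{sect_Ext}
We prove Theorem \ref{thm_Ext} in two steps. The first concerns enveloping algebras only, and the second transfers the result to local rings.

\subsection{Enveloping algebras with bounded syzygies}
\label{subsect_Lie}
Let $L$ be a graded Lie algebra and $U=U(L)$. A \emph{finite free} module is a finitely generated graded free module. For a module $D$ we set $D^*=\Hom_U(D,U)$. The antipode of $U$ identifies left and right modules, so all statements below apply to both sides.

\begin{defn}
\label{defn_bounded}
The algebra $U$ has \emph{bounded syzygies} if there is an integer $c\ge 0$ with the following property: whenever $\varphi\colon P\to P'$ is a degree zero map of finite free modules and $P$ is generated in degrees at most $n$, the module $\Ker\varphi$ is generated in degrees at most $n+c$.
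\end{defn}

Here one may assume that $P'$ is also generated in degrees at most $n$, since basis elements of higher degree do not occur in the image of $\varphi$. If $U$ has bounded syzygies, then each such kernel is finitely generated. Consequently, finitely generated submodules of finite free modules are finitely presented, and duals of finitely presented modules are finitely generated.

\begin{thm}
\label{thm_Lie}
If the algebra $U=U(L)$ is finitely generated and has bounded syzygies, then $L$ is virtually free.
\end{thm}

For modules $D$ and $V$, the Lie algebra acts on $D\otimes_kV$ by the Leibniz rule and on $\Hom_k(V,D)$ by graded commutators. We shall use the finite dimensional modules
\[
V_n=U/U^{\ge n}\qquad (n\ge 1).
\]
The composition factors of $V_n$ are shifts of $k$. Hence, for any module or complex $C$, both $C\otimes_kV_n$ and $\Hom_k(V_n,C)$ have a finite filtration whose factors are shifts of $C$. In particular, they are finite free if $C$ is.

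\begin{lem}
\label{lem_tensor}
Let $D$ be a finitely presented module of initial degree $0$. Then $D\otimes_kV_n$ is finitely presented of initial degree $0$. In its minimal presentation $W_1\to W_0$, the module $W_1$ is generated in degrees at least $n$.
\end{lem}
\begin{proof}
The first assertion follows from the filtration above. Since $U$ is a Hopf algebra, $D\otimes_kU$ is a free module. The exact sequence
\[
0\longrightarrow D\otimes_kU^{\ge n}\longrightarrow D\otimes_kU\longrightarrow D\otimes_kV_n\longrightarrow 0
\]
thus embeds $\Tor_1^U(k,D\otimes_kV_n)$ into $k\otimes_U(D\otimes_kU^{\ge n})$. The latter vanishes in degrees less than $n$.
\end{proof}

The main step toward Theorem \ref{thm_Lie} is the following.

\begin{lem}
\label{lem_key}
Assume that $U$ has bounded syzygies. If $D$ is a finitely presented module with $\Ext^1_U(D,U)=0$, then $D$ embeds into a finite free module.
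\end{lem}
\begin{proof}
We may assume that $D$ has initial degree $0$. Let $c$ be as in Definition \ref{defn_bounded} and fix $n>c$. Consider a minimal free cover
\[
0\longrightarrow Y\longrightarrow P\longrightarrow D\otimes_kV_n\longrightarrow 0.
\]
As $D\otimes_kV_n$ is filtered by shifts of $D$, we have $\Ext^1_U(D\otimes_kV_n,U)=0$. So the restriction map $P^*\to Y^*$ is surjective.

By Lemma \ref{lem_tensor}, $Y$ has a finite free presentation $W_2\to W_1$ with $W_1$ generated in degrees at least $n$. Then $W_1^*$ is generated in degrees at most $-n$. By the choice of $c$, the module $Y^*=\Ker(W_1^*\to W_2^*)$ is generated in degrees at most $c-n$.

Choose a homogeneous basis of $P$. Write $P=P'\oplus P''$, where $P'$ is spanned by the basis elements of degree less than $n-c$ and $P''$ by the others. Every element of $P^*$ of degree at most $c-n$ vanishes on $P'$, and so lies in $(P'')^*$. It follows that $(P'')^*\to Y^*$ is already surjective.

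We can therefore subtract from each coordinate of the projection $P\to P'$ an element of $(P'')^*$ of the same degree, in such a way that the difference vanishes on $Y$. The resulting map $P\to P'$ is the identity on $P'$, and it induces a homomorphism
\[
f\colon D\otimes_kV_n\longrightarrow P'.
\]
Since $P$ and $P'$ agree in degrees less than $n-c$, the map $f$ is injective in these degrees. Its adjoint
\[
D\longrightarrow \Hom_k(V_n,P'),\qquad x\longmapsto \big(v\mapsto f(x\otimes v)\big),
\]
is a $U$-linear map to a finite free module. Taking $v=1$ shows that it too is injective in degrees less than $n-c$.

As $n$ is arbitrary, no non-zero homogeneous element of $D$ is killed by all of $D^*$. A finite set of homogeneous generators of $D^*$ now gives the desired embedding.
\end{proof}

\begin{lem}
\label{lem_free}
If $\gldim U(L)<\infty$ and a shift of $k$ embeds into a $U(L)$-module $B$ of projective dimension at most $1$, then $L$ is free.
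\end{lem}
\begin{proof}
Let $g=\gldim U(L)$. The functor $\Tor^{U(L)}_g(k,-)$ is left exact and does not vanish on $k$. Hence it does not vanish on $B$, and so $g\le 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Lie}]
The ideal $U^{\ge1}$ is finitely generated, hence finitely presented. So $\Ext^1_U(k,U)$, being a quotient of $(U^{\ge 1})^*$, is finitely generated. A finite set of homogeneous generators defines an extension
\[
0\longrightarrow P\longrightarrow D\longrightarrow k\longrightarrow 0
\]
with $P$ finite free, for which the connecting map $P^*\to\Ext^1_U(k,U)$ is surjective. Then $D$ is finitely presented and $\Ext^1_U(D,U)=0$. By Lemma \ref{lem_key}, $D$ embeds into a finite free module $Q$. The module $B=Q/P$ contains $D/P=k$ in degree $0$. It has projective dimension at most $1$ over $U$, and hence over $U(L')$ for every graded subalgebra $L'\subseteq L$.

Let $N=L^{\ge n}$, with $n$ so large that $NB$ lies in positive degrees. The composite $k\to B\to B/NB$ is an injection of trivial $U(N)$-modules, so it splits. Thus $k$ is a direct summand of $B$ over $U(N)$, and $\gldim U(N)\le 1$.

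Now let $L'=L^{\mathrm{even}}+N$. This is a subalgebra of finite codimension in $L$, and $N$ is an ideal of it. The quotient $L'/N$ is finite dimensional and concentrated in even degrees. So $k$ has a finite free resolution over $U(L'/N)$, namely the Chevalley--Eilenberg resolution. Moreover $U(L'/N)=U(L')\otimes_{U(N)}k$ has projective dimension at most $1$ over $U(L')$. Hence $\gldim U(L')<\infty$. Lemma \ref{lem_free}, applied to $L'$ and $B$, shows that $L'$ is free.
\end{proof}

\subsection{Proof of Theorem \ref{thm_Ext}}
We work in the derived category of $R$, and write $k[a]$ for $k$ placed in homological degree $a$. Then $\Ec(k[a])$ is a free $E$-module on one generator of degree $a$. If $X'$ is a finite direct sum of such shifts and $X$ is any complex, then morphisms $X\to X'$ correspond bijectively to degree zero $E$-linear maps $\Ec(X')\to\Ec(X)$.

\begin{lem}
\label{lem_realization}
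Let $\varphi\colon Q_1\to Q_0$ be a degree zero map of finite free $E$-modules generated in negative degrees. There are a complex $Y$ with homology of finite length and a finitely generated $R$-module $M$ with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item There is an exact sequence of $E$-modules
\[
0\longrightarrow (\Coker\varphi)(-1)\longrightarrow \Ec(Y)\longrightarrow\Ker\varphi\longrightarrow 0.
\]
\item If $F$ is the minimal free resolution of $Y$, then the quotient complex $F_{\ge0}$ is the minimal free resolution of $M$. In particular, $\Ec(M)\cong\Ec(Y)^{\ge0}$.
\item If $\Ec(M)$ is generated in degrees at most $d$, where $d\ge0$, then so is $\Ker\varphi$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $Q_i=\Ec(X_i)$, where $X_i$ is a finite direct sum of complexes $k[a]$ with $a<0$. The map $\varphi$ is induced by a morphism $X_0\to X_1$. Let $Y$ be its cone. The long exact sequence of $\Ext_R(-,k)$ gives (1).

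We have $H_i(Y)=0$ for $i>0$, so $F_{\ge0}$ resolves $M=\Coker(F_1\to F_0)$. Since $F$ is minimal, the projection $F\to F_{\ge0}$ identifies $\Ec(M)$ with $\Ec(Y)^{\ge0}$. This proves (2). Finally, (3) follows from (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Ext}]
(i)$\Rightarrow$(ii). The module $\Ec(\mm)$ is a shift of $E^{\ge1}$. So this ideal is finitely generated, and hence so is the algebra $E$. By Lemma \ref{lem_realization}(3), a map of finite free $E$-modules generated in degrees at most $-1$ has its kernel generated in degrees at most $d$. Shifting degrees, we see that $E$ has bounded syzygies with $c=d+1$. Now apply Theorem \ref{thm_Lie}.

(ii)$\Rightarrow$(i). Let $L'\subseteq\pi$ be a free subalgebra as in the definition of virtual freeness. Then $T=U(L')$ is a tensor algebra on elements $t_i$ of degrees $a_i>0$, finitely many in each degree. Moreover $E$ is a finite free left $T$-module. Tensoring the sequence $0\to\bigoplus_it_iT\to T\to k\to0$ with $E$ gives an exact sequence
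\begin{equation}
\label{eq_T}
0\longrightarrow\bigoplus_iE(-a_i)\xrightarrow{\ (t_i)\ }E\longrightarrow k\otimes_TE\longrightarrow0.
\end{equation}
Let $d$ be the top degree of the finite dimensional space $k\otimes_TE$.

Let $Z$ be the cone of the morphism $\bigoplus_ik[-a_i]\to k$ given by the $t_i$. For each finitely generated module $M$ there is a long exact sequence
\begin{equation}
\label{eq_Z}
\Ext^{j-1}_R(M,Z)\longrightarrow\bigoplus_i\Ec^{j-a_i}(M)\xrightarrow{\ (t_i)\ }\Ec^j(M)\longrightarrow\Ext_R^j(M,Z).
\end{equation}
In particular, each $\Ext^j_R(M,Z)$ has finite length.

We claim that $\Ext^j_R(M,Z)=0$ for $j>d$. For $M=k$ this follows from \eqref{eq_T}. Using prime filtrations and induction on $\dim M$, it remains to treat $M=R/\mathfrak p$ for a prime $\mathfrak p\neq\mm$. Take $x\in\mm\setminus\mathfrak p$. By induction $\Ext_R^{j+1}(M/xM,Z)=0$, so $x$ acts surjectively on $\Ext^j_R(M,Z)$. Nakayama's lemma gives the claim.

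The middle map of \eqref{eq_Z} is thus surjective for $j>d$, which proves (i). It is bijective for $j>d+1$. Taking $M=R$ shows that $a_i\le d+1$ for all $i$, so there are only finitely many $t_i$. Comparing dimensions gives the recurrence, with $j_0=d+2$.
\end{proof}

\section{The global linearity defect}
\label{sect_glld}
We now prove the two parts of Theorem \ref{thm_main}, and then Theorem \ref{thm_Koszul}.

\subsection{The first part of Theorem \ref{thm_main}}
In order to use Lemma \ref{lem_gldim}, we need to know that a ring of finite global linearity defect is Koszul. For graded algebras this follows from \cite[1.13]{HIy}. The local case is not covered there (see \cite[Question 1.14]{HIy}, and \cite{AM}, \cite{KN}, \cite{Se} for special cases), so we include a proof. It imitates the classical splitting of a finite algebra of invertible rank by the trace.

\begin{lem}
\label{lem_Koszul}
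If $\lind_Rk<\infty$, in particular if $\glind R<\infty$, then $R$ is Koszul.
\end{lem}
\begin{proof}
Let $F$ and $G=\linp^RF$ be as in Section \ref{subsect_Yoneda}. By (G1), each finitely generated $A$-module $H_i(G)$ is killed by $A_{\ge1}$. Hence $H(G)$ is finite dimensional. By Lemma \ref{lem_filtration}, $\Fc^pF$ is exact for $p\gg0$, so the finite length complex $F/\Fc^pF$ has homology $k$. Additivity of Euler characteristics gives
\begin{equation}
\label{eq_Euler}
\sum_i(-1)^i\dim_kH_i(G)=1.
\end{equation}

View $G$ as the complex \eqref{eq_G} of $E$-modules. It has a finite dimensional subcomplex $W$ of graded $E$-modules such that $W\to G$ is a quasi-isomorphism. Indeed, start with $W^s=0$ for $s\gg0$ and proceed downwards. By (G3), we can choose a finite dimensional submodule $W^s\subseteq\partial^{-1}(W^{s+1})$ that maps onto $W^{s+1}\cap\partial G^s$ and contains representatives of all classes in $H^s(G)$.

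Consider the maps
\[
G\xrightarrow{\ \lambda\ }\Hom_k(W,G)\xleftarrow{\ \simeq\ }\Hom_k(W,W)\xrightarrow{\ \str\ }k,
\]
where $\lambda(g)(w)=gw$ and $\str$ is the supertrace. They are morphisms of complexes of $E$-modules. For $\lambda$ this holds because $\partial$ and the elements of $\pi$ act by derivations, and for $\str$ because it kills graded commutators. The element $\lambda(1)$ is the image of $\mathrm{id}_W$, and $\str(\mathrm{id}_W)=1$ by \eqref{eq_Euler}. So the unit $k\to G$ splits in the derived category of graded $E$-modules. Write $G\cong k\oplus G'$, where the first summand has homology $H_0(G)$.

Suppose that $H(G')\neq0$. Let $s$ be minimal with $H^s(G')\neq0$, and let $z\ne 0$ be a homogeneous socle element of this finite dimensional module. By the minimality of $s$, there is a morphism from a shift of $k$ to $G'$, and hence to $G$, that sends $1$ to $z$ in homology. Since \eqref{eq_G} is a bounded below complex of injectives, this morphism is represented by a chain map. Thus $z$ is represented by a cycle killed by $E^{\ge1}$. By (G3), such a cycle lies in $G_0$. Hence $z\in H_0(G)\cap H(G')=0$, a contradiction. We conclude that $H(G)=k$.
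\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm_main}]
Assume that $\glind R<\infty$. By Lemma \ref{lem_generation} and Theorem \ref{thm_Ext}, $\pi$ has a free subalgebra $L'$ of finite codimension containing $\pi^{\mathrm{even}}$. The module $B=E\otimes_{U(L')}k$ is non-zero and finite dimensional, so it contains a shift of $k$. It has projective dimension at most $1$ over $E$, and hence over $U(\pi^{\ge2})$.

By Lemma \ref{lem_Koszul} the ring $R$ is Koszul, so $\gldim U(\pi^{\ge2})<\infty$ by Lemma \ref{lem_gldim}. Lemma \ref{lem_free} now shows that $\pi^{\ge2}$ is free. Therefore $R$ is Golod.
\end{proof}

\subsection{The second part of Theorem \ref{thm_main}}
We use the following two results.

\begin{thm}[\c{S}ega, {\cite[Theorem 2.2]{Se}}]
\label{thm_Sega}
Let $M$ be a finitely generated $R$-module and $d\ge0$. Then $\lind_RM\le d$ if and only if the natural map $\Tor_i^R(R/\mm^{q+1},M)\to\Tor_i^R(R/\mm^q,M)$ vanishes for all $i>d$ and $q\ge0$.
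\end{thm}

\begin{thm}[Nguyen, {\cite[Theorem 5.2]{Ng}}]
\label{thm_Nguyen}
Let $R\to R'$ be a surjection of noetherian local rings with $\lind_RR'=0$. Then $\lind_RN=\lind_{R'}N$ for every finitely generated $R'$-module $N$.
\end{thm}

The lower bound needs no hypothesis on $R$.

\begin{lem}
\label{lem_lower}
Every noetherian local ring satisfies $\glind R\ge\dim R$.
\end{lem}
\begin{proof}
Let $d=\dim R$ and suppose that $\glind R<d$. By Theorem \ref{thm_Sega}, the maps $\Tor_d^R(R/\mm^{q+1},M)\to\Tor_d^R(R/\mm^q,M)$ vanish for all finitely generated $M$. Passing to direct limits, they vanish for the injective hull $J$ of $k$. There are natural isomorphisms
\[
\Tor_d^R(R/\mm^q,J)\cong\Hom_R(\Ext^d_R(R/\mm^q,R),J).
\]
Hence all transition maps in the direct system $\{\Ext^d_R(R/\mm^q,R)\}_q$ are zero. So $H^d_\mm(R)=0$, contradicting Grothendieck's non-vanishing theorem.
\end{proof}

In the upper bound, the reduction modulo a regular element parallels \cite[Section 6]{CINR}. The splitting in depth zero is modeled on the description of syzygies over fiber products in \cite{DK}.

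\begin{proof}[Proof of the second part of Theorem \ref{thm_main}]
Assume that $\reg A\le1$, so that $R$ is Koszul, and let $d=\dim R$. By Lemma \ref{lem_lower}, it suffices to show that $\lind_RM\le d$ for every finitely generated $M$. Extending scalars to $R[u]_{\mm R[u]}$ changes linear parts only by a field extension, so we may assume that $k$ is infinite. We use induction on the embedding dimension $e$.

If $d=0$, then $\reg A\le1$ means that $\mm^2=0$, and $\lind_RM=0$ by Theorem \ref{thm_Sega}. So let $d>0$. Write $N=\Omega M\subseteq\mm P$, where $P$ is the minimal free cover of $M$. By \eqref{eq_syzygy}, we have to show that $\lind_RN\le d-1$.

First, consider the case $\depth A>0$. Choose $x\in\mm\setminus\mm^2$ whose initial form $x^*$ is $A$-regular. Then $x$ is regular on $R$ and on $N$. The ring $R'=R/(x)$ has dimension $d-1$, and its associated graded ring $A/(x^*)$ has regularity at most $1$. If $F$ is the minimal free resolution of $N$, then $F/xF$ is that of $N/xN$ over $R'$, and there is an exact sequence
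\[
0\longrightarrow(\linp^RF)(-1)\xrightarrow{\ x^*\ }\linp^RF\longrightarrow\linp^{R'}(F/xF)\longrightarrow0.
\]
By induction, the last complex has no homology in degrees $i\ge d$. For such $i$, the element $x^*$ acts surjectively on $H_i(\linp^RF)$. This module therefore vanishes, as desired.

Next, consider the case $\depth A=0$. Since $\reg A\le1$ and $d>0$, the socle of $A$ lies in degree $1$. So there is $y_0\in\mm\setminus\mm^2$ with $y_0\mm\subseteq\mm^3$. Let $K$ be the Koszul complex on a minimal generating set of $\mm$, and identify $K_e$ with $R$. Then $\linp^RK$ is the Koszul complex of $A$, whose homology vanishes in internal degrees at least $e+2$. By Lemma \ref{lem_filtration}, the complex
\[
\Fc^{e+2}K\colon\quad0\longrightarrow\mm^2K_e\longrightarrow\mm^3K_{e-1}\longrightarrow\cdots
\]
is exact. As $\partial y_0$ is a cycle in $\mm^3K_{e-1}$, we get $\partial y_0=\partial y_1$ for some $y_1\in\mm^2$. Thus $y=y_0-y_1$ satisfies $y\mm=0$ and $y\notin\mm^2$.

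Let $R'=R/(y)$. This ring has dimension $d$ and embedding dimension $e-1$. Since $(y)\cap\mm^2=0$, its associated graded ring is $A/(y^*)$. The exact sequence $0\to k(-1)\to A\to A/(y^*)\to0$ shows that $\reg A/(y^*)\le1$. So the induction hypothesis applies to $R'$. The minimal $R$-free resolution of $R'$ is obtained by splicing that of $k\cong(y)$ onto $R$. Its linear part resolves $A/(y^*)$, because $R$ is Koszul. Hence $\lind_RR'=0$.

The submodule $N\cap yP$ is killed by $\mm$, and it meets $\mm N\subseteq\mm^2P$ trivially. It is therefore a direct summand of $N$. This gives $N\cong k^a\oplus N'$, where $N'$ is the image of $N$ in $\mm(P/yP)$. The module $N'$ is the first syzygy over $R'$ of $M/yM$. By Theorem \ref{thm_Nguyen}, the induction hypothesis and \eqref{eq_syzygy},
\[
\lind_RN'=\lind_{R'}N'\le d-1.
\]
Since $\lind_Rk=0$, we conclude that $\lind_RN\le d-1$.
\end{proof}

\subsection{Koszul rings that are not Golod}
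For Theorem \ref{thm_Koszul} we use the tensor construction of Section \ref{subsect_Lie} directly.

\begin{lem}
\label{lem_late}
Assume that $R$ is Koszul and not Golod. For every $m\ge0$, there is an exact sequence of finite free $E$-modules
\[
0\longrightarrow Q_2\longrightarrow Q_1\xrightarrow{\ \varphi\ }Q_0
\]
such that $Q_0$ and $Q_1$ are generated in negative degrees, and the largest degree of a basis element of $Q_2$ is $m$.
\end{lem}
\begin{proof}
By Lemma \ref{lem_gldim}, the minimal resolution of $k$ over $U(\pi^{\ge2})$ has finite length at least $2$ and finitely generated terms. Extend scalars to $E$ and keep the last three terms. We obtain an exact sequence $0\to P_2\to P_1\to P_0$ of finite free $E$-modules, in which $P_2\neq0$ maps into $E^{\ge1}P_1$. Hence $D=\Coker(P_1^*\to P_2^*)$ is non-zero. After a shift, it has initial degree $0$.

Let $V=E/E^{\ge m+1}$ and $C_i=P_i^*\otimes_kV$. The complex $C_0\to C_1\to C_2$ has a finite filtration, split in each term, whose factors are shifts of $P_0^*\to P_1^*\to P_2^*$. Its dual is thus filtered by shifts of $P_2\to P_1\to P_0$. So the sequence
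\begin{equation}
\label{eq_C}
0\longrightarrow C_2^*\longrightarrow C_1^*\longrightarrow C_0^*
\end{equation}
is exact.

The map $C_1\to C_2$ is a finite free presentation of $D\otimes_kV$. It is therefore isomorphic to the direct sum of the minimal presentation $W_1\to W_0$, an identity map $W'\to W'$, and a map $W''\to0$. Restricting the last map of \eqref{eq_C} to the summand $W_1^*$ gives an exact sequence
\[
0\longrightarrow W_0^*\longrightarrow W_1^*\longrightarrow C_0^*.
\]
By Lemma \ref{lem_tensor}, $W_1^*$ is generated in degrees at most $-m-1$, and the largest degree of a basis element of $W_0^*$ is $0$. Raise all degrees by $m$. Then discard the basis elements of $C_0^*$ of non-negative degree, which do not occur in the image of $W_1^*$.
\end{proof}

The degree of a rational function is the degree of its numerator minus that of its denominator.

\begin{prop}
\label{prop_modules}
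Assume that $R$ is Koszul and not Golod. For every $m\gg0$, there is a finitely generated $R$-module $M$ such that $m\le\lind_RM<\infty$ and $P^R_M(t)$ is a rational function of degree $m+1+\deg P^R_k(t)$.
\end{prop}
\begin{proof}
Take $\varphi$ from Lemma \ref{lem_late}, and let $Y$ and $M$ be given by Lemma \ref{lem_realization}. The module $\Ker\varphi=Q_2$ has a minimal generator of degree $m$. Hence $\lind_RM\ge m$, by Lemmas \ref{lem_generation} and \ref{lem_realization}(3).

By Lemma \ref{lem_realization}(1), $\Ec(Y)$ has a finite resolution by finite free $E$-modules. We claim that if a complex $Y'$ with finitely generated homology has this property, and $F$ is its minimal free resolution, then $\linp^RF$ has bounded homology. In view of Lemma \ref{lem_realization}(2), this gives $\lind_RM<\infty$.

We prove the claim by induction on the projective dimension of $\Ec(Y')$, starting from the trivial case $\Ec(Y')=0$. A minimal generating set of $\Ec(Y')$ defines a chain map $F\to F'$, where $F'$ is a finite direct sum of shifts of the minimal resolution of $k$. This map becomes surjective after applying $\Hom_R(-,k)$, so it is split injective in each degree. Its cokernel $F''$ is a minimal complex with finitely generated homology, and $\Ec(F'')$ is the first syzygy of $\Ec(Y')$. In the exact sequence
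\[
0\longrightarrow\linp^RF\longrightarrow\linp^RF'\longrightarrow\linp^RF''\longrightarrow0,
\]
the middle term has bounded homology because $R$ is Koszul, and the last term does by induction. The claim follows.

Finally, let $q_i(t)$ be the Laurent polynomial that counts the basis elements of $Q_i$ by degree. By Lemma \ref{lem_realization}(1), the Hilbert series of $\Ec(Y)$ is
\begin{equation}
\label{eq_series}
P^R_k(t)\,\big(t\,q_0(t)-t\,q_1(t)+(1+t)\,q_2(t)\big).
\end{equation}
The second factor has degree $m+1$. The series $P^R_M(t)$ is obtained from \eqref{eq_series} by deleting finitely many terms of negative degree. This does not change the degree once $m+1+\deg P^R_k(t)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Koszul}]
If $R$ is Golod, then (ii) holds by Theorem \ref{thm_main}, and (iii) holds by the recurrence in Theorem \ref{thm_Ext}.

Assume (iii). Poincar\'e series are additive on direct sums, so every element of their span is a rational multiple of a difference $P^R_M(t)-P^R_N(t)$. Such an element vanishes if its first $n$ coefficients do. Hence the span has dimension at most $n$, and (iv) holds.

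Assume that $R$ is not Golod. Proposition \ref{prop_modules} provides modules of arbitrarily large finite linearity defect. By \eqref{eq_syzygy}, their syzygies realize every non-negative integer, so (ii) fails. It also provides Poincar\'e series of infinitely many different degrees. These are linearly independent, so (iv) fails.
\end{proof}

\subsection{Final remarks}
The following example shows the construction in the smallest case.

\begin{ex}
Let $R=k[x,y]/(x^2,y^2)$, so that $E=k\langle\xi,\eta\rangle/(\xi\eta+\eta\xi)$. Dualizing the minimal resolution of $E/E^{\ge m+1}$ and shifting degrees gives an exact sequence
\[
0\longrightarrow E(-m)\longrightarrow E(1)^{m+2}\longrightarrow E(2)^{m+1}
\]
with the properties stated in Lemma \ref{lem_late}. By \eqref{eq_series}, the corresponding module has Betti numbers $m,m-1,\ldots,1,1,2,3,\ldots$. These are the Betti numbers of the $m$-th cosyzygy of $k$. The modules of Proposition \ref{prop_modules} can thus be seen as substitutes for cosyzygies of $k$ over rings that are not Gorenstein.
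\end{ex}

Theorem \ref{thm_main} identifies the rings covered by the stability theorem of \cite{NV}, and it bounds the limits in that theorem by $\dim R$. For the quotients $M/I^nM$ this bound is optimal, and over all other rings there is no bound independent of $M$.

\begin{cor}
Let $I\subseteq\mm$ be an ideal. As $M$ runs over the finitely generated $R$-modules,
\[
\sup_M\ \liminf_{n\to\infty}\ \lind_R(M/I^nM)=
\begin{cases}
\dim R&\text{if $R$ is Koszul and Golod},\\
\infty&\text{otherwise}.
\end{cases}
\]
\end{cor}
\begin{proof}
We have $\lind_R(M/I^nM)\ge\lind_RM$ for $n\gg0$. This is shown in \cite[Section 3.2]{NV}, by an argument that does not use the finiteness of $\glind R$; see also \cite[Section 2]{KN}. Hence the left-hand side equals $\glind R$, and Theorem \ref{thm_main} applies.
\end{proof}

\begin{rem}
\label{rem_graded}
Let $R$ be a standard graded $k$-algebra, and define $\glind R$ using graded modules only, as in \cite{CINR}. Then $\glind R=\dim R$ if $\reg R\le1$, and $\glind R=\infty$ otherwise.

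Indeed, localizing a graded module at the graded maximal ideal does not change its linearity defect. This gives the upper bound when $\reg R\le 1$, and it gives $\lind_Rk=\infty$ when $R$ is not Koszul. The proof of Lemma \ref{lem_lower} applies, since the injective hull of $k$ is a union of graded modules of finite length. Finally, if $R$ is Koszul, then $E^j$ is concentrated in internal degree $-j$. Replacing $k[a]$ by $k(-a)[a]$ in Lemma \ref{lem_realization} then makes the modules of Proposition \ref{prop_modules} graded.
\end{rem}

\begin{ex}
Remark \ref{rem_graded} combines with the known classifications of $2$-linear resolutions.

(1) By \cite{EG}, the homogeneous coordinate ring of a non-degenerate projective variety over an algebraically closed field has finite global linearity defect if and only if the variety has minimal degree.

(2) By \cite{Fr}, a Stanley--Reisner ring $k[\Delta]$ has finite global linearity defect if and only if $\Delta$ is the clique complex of a chordal graph.

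(3) Let $R$ be the fourth Veronese subring of $\mathbb C[x,y,z]$. It is Cohen--Macaulay with $h$-vector $(1,12,3)$, so it has regularity $2$ and is not Gorenstein. By \cite{CINR}, every finitely generated graded $R$-module has finite linearity defect. By Proposition \ref{prop_modules} and \eqref{eq_syzygy}, every non-negative integer occurs.
\end{ex}

Conditions (iii) and (iv) of Theorem \ref{thm_Koszul} make sense over any local ring, and by Theorem \ref{thm_Ext} they hold when $\pi^*(R)$ is virtually free. We do not know whether the converse holds for rings that are not Koszul.

\end{document}
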